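\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathtt{k}}
\newcommand{\one}{\mathbf{1}}

\title{Attraction to a subset of the unit sphere for isotropic stable L\'evy processes: a proof without excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kyprianou, Palau and Saizmaa conditioned an isotropic stable process to approach a subset $\sS$ of the unit sphere from one side, by forcing its radial extremum towards $\sS$, and identified the limit as a Doob $h$-transform. Their proof rests on the explicit laws of the points of closest and furthest reach, which come from radial excursion theory. We give a proof that does not need these laws. It treats both sides of the sphere, and both sets and single points, together. The only fluctuation identity it uses is the classical formula of Riesz for first passage across a sphere.
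\end{abstract}

\section{Introduction}

Let $X=(X_t,t\geq0)$, with probabilities $(\p_x,x\in\R^d)$, be the L\'evy process with characteristic exponent $|\theta|^\alpha$, where $\alpha\in(0,2)$ and $d\geq2$. Scaling and isotropy say that, for $c>0$ and an orthogonal map $U$, the process $(cUX_{c^{-\alpha}t},t\geq0)$ under $\p_x$ has law $\p_{cUx}$. We also recall that $|X_t|\to\infty$ almost surely, and that $X_t$ has a density bounded by a constant times $t^{-d/\alpha}$.

\smallskip

This article gives a simpler proof of the main theorem of Kyprianou, Palau and Saizmaa \cite[Theorem 1]{KPS}, which constructs $X$ conditioned to approach a subset $\sS$ of the unit sphere $\Sph$ from one side. The conditioning places the radial extremum $Z$ of the path in a thin shell adjacent to the sphere, with its direction in $\sS$. The proof in \cite{KPS} integrates two densities taken from Kyprianou, Rivero and Satitkanitkul \cite{KRS}, and the difficulty lies in those densities. They are derived from the first passage formulae of \cite{Riesz,BGR} by way of the Lamperti--Kiu representation and an excursion theory for Markov additive processes.

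We work with the first passage formula directly. By the strong Markov property, all we need is the limiting law of the point at which the conditioned path \emph{enters} the shell. The first passage density is the product of $|x-y|^{-d}$, a function of $x$ and a radial function of $y$. If $X$ is issued from this radial weight, then the direction of $Z$ is uniform and independent of $|Z-X_0|$. It therefore suffices to show that $|Z-X_0|$ is small when no constraint is placed on the direction, and a crude estimate does that.

\smallskip

The conditioning of \cite{KPS} follows the one-dimensional work of Chaumont \cite{Chaumont} and of D\"oring and Weissmann \cite{DW}, and its Brownian ancestor is due to Doob \cite{Doob}. A two-sided version is treated in \cite{KKPS}, and a half-space version, again through excursion theory, in \cite{KMP}. Writing a harmonic function as an integral over a boundary layer and taking a weak limit is the usual route to the Martin representation; see Bogdan \cite{Bogdan} for stable processes. What we add is the identification of this limit by symmetry.

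\section{Conditioning to approach $\sS$}

We take $X$ to be the coordinate process, with filtration $(\mathcal F_t,t\geq0)$, on the space of paths which are c\`adl\`ag before their lifetime $\kk$ and sit at a cemetery point thereafter. Write $\sigma_1$ for the uniform probability on $\Sph$, $\arg(y)=y/|y|$, and
\[
\tau^\oplus_r=\inf\{t>0:|X_t|<r\},\qquad \tau^\ominus_r=\inf\{t>0:|X_t|>r\}.
\]
For a path issued from outside the sphere, let $\underline G$ be the last time at which $|X|$ attains its infimum over $[0,\infty)$. For a path issued from inside, let $\overline G$ be the last time at which $|X|$ attains its supremum over $[0,\tau_1^\ominus)$. These are the times $\underline G(\infty)$ and $\overline G(\tau^\ominus_1-)$ of \cite{KPS}. The Appendix recalls why the extrema are attained.

Let $\sS\subseteq\Sph$ be either a Borel set with $\sigma_1(\sS)>0$ or a singleton $\{\vartheta\}$. For $0<\eps<1$, put $\sS_\eps=\sS$ in the first case and $\sS_\eps=\{\theta\in\Sph:|\theta-\vartheta|<\eps\}$ in the second. The conditioning events are
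\begin{align*}
C^\vee_\eps&=\{1<|X_{\underline G}|<1+\eps,\ \arg(X_{\underline G})\in\sS_\eps\},\\
C^\wedge_\eps&=\{1-\eps<|X_{\overline G}|<1,\ \arg(X_{\overline G})\in\sS_\eps\}.
\end{align*}
For $t\geq0$ and $A\in\mathcal F_t$, consider the limits
\begin{align}
\p^\vee_x(A,\,t<\kk)&=\lim_{\beta\downarrow1}\lim_{\eps\to0}\p_x(A,\,t<\tau^\oplus_\beta\mid C^\vee_\eps),\qquad |x|>1,\label{lim1}\\
\p^\wedge_x(A,\,t<\kk)&=\lim_{\beta\uparrow1}\lim_{\eps\to0}\p_x(A,\,t<\tau^\ominus_\beta\mid C^\wedge_\eps),\qquad |x|<1.\label{lim2}
\end{align}
Finally, let $\nu=\sigma_1(\,\cdot\mid\sS)$ if $\sigma_1(\sS)>0$, let $\nu$ be the unit mass at $\vartheta$ if $\sS=\{\vartheta\}$, and set
\[
H_\sS(x)=\big||x|^2-1\big|^{\alpha/2}\int|x-\theta|^{-d}\,\nu(\dd\theta),\qquad |x|\neq1.
\]
This is the function $H_\sS$ of \cite{KPS} up to a constant factor, which cancels below.

\begin{theorem}[Kyprianou--Palau--Saizmaa]\label{main}
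The limits \eqref{lim1} and \eqref{lim2} exist and define Markovian families $(\p^\vee_x,|x|>1)$ and $(\p^\wedge_x,|x|<1)$. On $\{t<\kk\}$,
\[
\left.\frac{\dd\p^\vee_x}{\dd\p_x}\right|_{\mathcal F_t}=\one_{(t<\tau^\oplus_1)}\frac{H_\sS(X_t)}{H_\sS(x)},\quad |x|>1,
\qquad
\left.\frac{\dd\p^\wedge_x}{\dd\p_x}\right|_{\mathcal F_t}=\one_{(t<\tau^\ominus_1)}\frac{H_\sS(X_t)}{H_\sS(x)},\quad |x|<1.
\]
\end{theorem}

The iterated limits \eqref{lim1} and \eqref{lim2} are the ones computed in the proof in \cite{KPS}, and the same form is used in \cite{DW,KKPS}. The definitions displayed in \cite{KPS}, however, are single limits with $\beta=1$. The next result, which is not needed for Theorem \ref{main}, deals with that reading.

\begin{proposition}[Single limits]\label{single}
For $t\geq0$, uniformly in $A\in\mathcal F_t$,
\begin{align}
\p^\vee_x(A,\,t<\kk)&=\lim_{\eps\to0}\p_x(A,\,t<\underline G\mid C^\vee_\eps),\qquad |x|>1,\label{single1}\\
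\p^\wedge_x(A,\,t<\kk)&=\lim_{\eps\to0}\p_x(A,\,t<\tau^\ominus_1\mid C^\wedge_\eps),\qquad |x|<1.\label{single2}
\end{align}
Under both laws, $\kk<\infty$ almost surely.
\end{proposition}

\begin{remark}
Formula \eqref{single2} is exactly the interior definition displayed in \cite{KPS}. The exterior one has $\tau_1^\oplus$ in place of $\underline G$, and cannot be taken literally. Indeed, $\tau_1^\oplus=\infty$ on $C^\vee_\eps$, so it would give $\p^\vee_x(t<\kk)=1$ for every $t$, whereas the $h$-transform has a finite lifetime.
\end{remark}

\section{First passage and the process issued from a shell}

We use one notation for both sides of the sphere, as follows.
\[
\begin{array}{l|ccccc}
 &\delta(y)&\rho&G&\zeta&C_\eps\\ \hline
\text{exterior}&|y|-1&1+\eps&\underline G&\underline G&C_\eps^\vee\\[2pt]
\text{interior}&1-|y|&1-\eps&\overline G&\tau_1^\ominus&C_\eps^\wedge
\end{array}
\]
Put
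\[
Z=X_G,\qquad T_\eps=\inf\{t>0:\delta(X_t)<\eps\},\qquad L_\eps=\{y:0<\delta(y)<\eps\}.
\]
Thus $T_0$ is the time of first passage across $\Sph$, and $C_\eps=\{Z\in L_\eps,\ \arg(Z)\in\sS_\eps\}$.

The first passage formula (\cite{Riesz}, \cite[Theorems A and B]{BGR}) states that, for $0\leq\eps<1$ and $\delta(x)>\eps$,
\begin{equation}\label{Riesz}
\p_x(X_{T_\eps}\in\dd y,\,T_\eps<\infty)=c_{\alpha,d}\,\frac{\big||x|^2-\rho^2\big|^{\alpha/2}}{\big||y|^2-\rho^2\big|^{\alpha/2}}\,|x-y|^{-d}\,\one_{(\delta(y)<\eps)}\,\dd y,
\end{equation}
where $c_{\alpha,d}>0$ is a constant. For fixed $x$ with $\delta(x)>0$, integrating over $L_\eps$ gives $\p_x(T_\eps<T_0)=O(\eps^{1-\alpha/2})$. These events decrease as $\eps\downarrow0$, so
\begin{equation}\label{gap}
T_\eps=T_0\text{ for all sufficiently small }\eps,\qquad\p_x\text{-almost surely.}
\end{equation}

Let $\lambda_\eps$ be the probability on $L_\eps$ with density proportional to $||y|^2-\rho^2|^{-\alpha/2}$, the radial factor in \eqref{Riesz}. Write $\p_{\lambda_\eps}=\int\p_y\,\lambda_\eps(\dd y)$ and $\Q_\eps=\p_{\lambda_\eps}(\,\cdot\mid C_\eps)$. The law of $X_0$ under $\Q_\eps$ is
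\[
\mu_\eps(\dd y)=\frac{\p_y(C_\eps)\,\lambda_\eps(\dd y)}{\p_{\lambda_\eps}(C_\eps)}.
\]

\begin{lemma}\label{shell}
We have $\p_{\lambda_\eps}(C_\eps)>0$. As $\eps\to0$, the measures $\mu_\eps$ converge weakly to $\nu$, and $\Q_\eps(\zeta>\eta)\to0$ for every $\eta>0$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and let
\[
\kappa=\eta\wedge\inf\{s>0:|X_s-X_0|>\eta\},\qquad a_\eps=\p_{\lambda_\eps}(\kappa\leq T_0).
\]
We first note that $a_\eps\to0$. Realise the process issued from $r\theta$, $\theta\in\Sph$, as $r\theta+W$, so that $\kappa>0$ depends only on $W$. The sphere is regular for both of its sides (see the Appendix), so almost surely $\delta(\theta+W_s)<0$ for some $s<\kappa$. Then $\delta(r\theta+W_s)<0$ for all $r$ close to $1$. Hence $\p_{r\theta}(\kappa\leq T_0)$, which does not depend on $\theta$, tends to $0$ as $r\to1$.

\smallskip
\emph{Step 1: removing the constraint on the direction.} Let $F$ be an event which is invariant under orthogonal maps. By isotropy of $X$ and $\lambda_\eps$, the measure $\p_{\lambda_\eps}(F,\,Z\in L_\eps,\,\arg(Z)\in\cdot\,)$ is invariant too. Therefore
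\begin{equation}\label{iso}
\p_{\lambda_\eps}(F,\,Z\in L_\eps,\,\arg(Z)\in\dd\theta)=\p_{\lambda_\eps}(F,\,Z\in L_\eps)\,\sigma_1(\dd\theta).
\end{equation}

\emph{Step 2: the extremum occurs near the starting point.} We claim that
\begin{equation}\label{local}
\p_{\lambda_\eps}(Z\in L_\eps)>0\qquad\text{and}\qquad\p_{\lambda_\eps}(\kappa\leq\zeta\mid Z\in L_\eps)\leq4a_\eps.
\end{equation}
In the interior case this is immediate, since $\zeta=T_0$ and, by \eqref{gap}, $Z\in L_\eps$ almost surely.

In the exterior case, \eqref{gap} shows that $\{Z\in L_\eps\}=\{T_0=\infty\}$ almost surely. Let $u(r)=\p_y(T_0=\infty)$ for $|y|=r$. By scaling, $u$ is non-decreasing. It also has the familiar subadditivity of a renewal function,
\[
u(rr')\leq u(r)+u(r'),\qquad r,r'>1.
\]
Indeed, a path from radius $rr'$ which avoids the unit ball either avoids the ball of radius $r'$, which has probability $u(r)$, or enters it and avoids the unit ball afterwards, which has probability at most $u(r')$. In particular $u>0$ on $(1,\infty)$, for otherwise $u$ would vanish identically, contradicting transience.

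The radial density of $\lambda_\eps$ increases on $(1,1+\eps)$, so at least half of its mass lies beyond $1+\eps/2$. As $(1+\eps/2)^2\geq1+\eps$, it follows that
\[
\p_{\lambda_\eps}(Z\in L_\eps)\geq\tfrac12u(1+\eps/2)\geq\tfrac14u(1+\eps)>0.
\]
On $\{\kappa\leq G,\,Z\in L_\eps\}$ we have $\kappa\leq T_0$, the stopping time $R=\inf\{s\geq\kappa:|X_s|<1+\eps\}$ is finite, and the path avoids the unit ball after $R$. The strong Markov property at $R$ gives
\[
\p_{\lambda_\eps}(\kappa\leq G,\,Z\in L_\eps)\leq a_\eps\,u(1+\eps).
\]
Since $\zeta=G$ here, the last two displays prove \eqref{local}.

\smallskip
\emph{Step 3: conclusion.} Taking $F$ to be the whole space in \eqref{iso}, we see that $\p_{\lambda_\eps}(C_\eps)>0$ and that $\arg(Z)$ has law $\sigma_1(\,\cdot\mid\sS_\eps)$ under $\Q_\eps$. This law converges weakly to $\nu$. Taking $F=\{\kappa\leq\zeta\}$ gives
\[
\Q_\eps(\kappa\leq\zeta)=\p_{\lambda_\eps}(\kappa\leq\zeta\mid Z\in L_\eps)\leq4a_\eps\to0.
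\]
On $C_\eps\cap\{\zeta<\kappa\}$ we have $G\leq\zeta<\eta$ and $|X_0-\arg(Z)|\leq\eta+\eps$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that a path stays in $\{\delta\geq\eps\}$ during $[0,s)$ and that $\delta(X_s)>0$. Deleting this initial piece then has no effect on whether $C_\eps$ occurs. Moreover, for $\delta(x)>\eps$, we have $T_\eps\leq G<T_0$ on $C_\eps$, and hence $X_{T_\eps}\in L_\eps$ almost surely on $C_\eps$. The strong Markov property at $T_\eps$ and \eqref{Riesz} therefore give
\begin{equation}\label{rep}
\p_x(C_\eps)=\int_{L_\eps}\p_x(X_{T_\eps}\in\dd y,\,T_\eps<\infty)\,\p_y(C_\eps)=c_\eps h_\eps(x),\qquad\delta(x)>\eps,
\end{equation}
where $c_\eps>0$ does not depend on $x$ and
\[
h_\eps(x)=\big||x|^2-\rho^2\big|^{\alpha/2}\int|x-y|^{-d}\,\mu_\eps(\dd y).
\]
Whenever $\delta(x)>0$, the function $y\mapsto|x-y|^{-d}$ is bounded and continuous near $\Sph$, so Lemma \ref{shell} shows that $h_\eps(x)\to H_\sS(x)$.

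If $\delta(x)>\eps$ and $y\in L_\eps$, the sphere of radius $\rho$ separates $x$ from $y$. Hence $||x|^2-\rho^2|\leq|x-y|(|x-y|+4)$ and, as $\alpha<2\leq d$,
\begin{equation}\label{bound}
h_\eps(x)\leq5\int\big(1+|x-y|^{\alpha/2-d}\big)\,\mu_\eps(\dd y).
\end{equation}
In particular, for $0<b<1$, the functions $h_\eps$ with $\eps<b/2$ are uniformly bounded on $\{\delta\geq b\}$.

Now let $0<b<\delta(x)\wedge1$ and $A\in\mathcal F_t$. By the Markov property at $t$, \eqref{rep} and bounded convergence,
\begin{equation}\label{markov}
\p_x(A,\,t<T_b\mid C_\eps)=\E_x\left[\one_{(A,\,t<T_b)}\frac{h_\eps(X_t)}{h_\eps(x)}\right]
\xrightarrow[\eps\to0]{}\E_x\left[\one_{(A,\,t<T_b)}\frac{H_\sS(X_t)}{H_\sS(x)}\right].
\end{equation}
This identifies the inner limits in \eqref{lim1} and \eqref{lim2}, with $\beta=1\pm b$. By \eqref{gap} and monotone convergence, as $b\downarrow0$ the right-hand side increases to
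\[
\E_x[\one_AM_t],\qquad\text{where }M_t=\one_{(t<T_0)}\frac{H_\sS(X_t)}{H_\sS(x)}.
\]
This is the required change of measure.

Being a limit of probabilities, $\E_x[M_t]$ is at most $1$, and it tends to $1$ as $t\downarrow0$ by Fatou's lemma. Thus $H_\sS$ is a positive, finite, excessive function for $X$ killed at $T_0$. For any such function, Doob's construction \cite[Chapter 11]{CW} yields a Markovian family under which $A\cap\{t<\kk\}$ has probability $\E_x[\one_AM_t]$.\hfill$\square$

\subsection{Proof of Proposition \ref{single}}

Fix $x$ with $\delta(x)>0$ and put $M^\eps_t=\one_{(t<T_\eps)}h_\eps(X_t)/h_\eps(x)$. As in \eqref{markov},
\begin{equation}\label{Meps}
\p_x(A,\,t<T_\eps\mid C_\eps)=\E_x[\one_AM_t^\eps],\qquad A\in\mathcal F_t.
\end{equation}
By \eqref{gap}, $M^\eps_t\to M_t$ almost surely. Choose $p>1$ with $p(d-\alpha/2)<d$, and let $t_0>0$. From \eqref{bound}, Jensen's inequality and the bound on the density of $X_t$, the variables $M^\eps_t$ are bounded in $L^p(\p_x)$, uniformly in $t\geq t_0$ and small $\eps$. Hence $M_t^\eps\to M_t$ in $L^1(\p_x)$, and \eqref{Meps} converges to $\E_x[\one_AM_t]$ uniformly in $A$. The case $t=0$ is trivial.

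By Fatou's lemma, $(M_t,t\geq t_0)$ is also bounded in $L^p(\p_x)$. At a fixed time $t>0$, almost surely $X$ is continuous and off the sphere, so $M$ is continuous there. Moreover $M_t\to0$ almost surely as $t\to\infty$, because $X$ is transient and $H_\sS$ vanishes at infinity. Thus $m(t)=\E_x[M_t]$ is continuous on $(0,\infty)$ and tends to $0$ at infinity. The latter says that $\kk<\infty$ almost surely.

It remains to replace $T_\eps$ by $\zeta$ on the left of \eqref{Meps}. We have $T_\eps\leq\zeta$ on $C_\eps$. By the argument for \eqref{rep}, the law under $\p_x(\,\cdot\mid C_\eps)$ of the path after $T_\eps$ has density
\[
|x-X_0|^{-d}\Big/\int|x-y|^{-d}\mu_\eps(\dd y)
\]
with respect to $\Q_\eps$. This density is bounded uniformly in small $\eps$, so Lemma \ref{shell} gives $\p_x(\zeta-T_\eps>\eta\mid C_\eps)\to0$. Consequently, for $0<\eta<t$,
\[
\limsup_{\eps\to0}\p_x(T_\eps\leq t<\zeta\mid C_\eps)\leq\lim_{\eps\to0}\p_x(t-\eta<T_\eps\leq t\mid C_\eps)=m(t-\eta)-m(t).
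\]
Letting $\eta\downarrow0$ completes the proof.\hfill$\square$

\section{Concluding remarks}

The sets $\sS_\eps$ entered the argument only through the weak convergence of $\sigma_1(\,\cdot\mid\sS_\eps)$ to $\nu$. Theorem \ref{main} and Proposition \ref{single} therefore hold for any Borel sets $\sS_\eps$ of positive measure for which such a limit $\nu$ exists. For example, the caps around $\vartheta$ may shrink at any rate relative to the width of the shell, since the factor $\sigma_1(\sS_\eps)$ arising from \eqref{iso} cancels exactly. We have not revisited the further results of \cite{KPS}, which concern the terminal position, entrance from the sphere and time reversal.

\appendix
\section*{Appendix: Two path properties}

Both properties below are standard, and are part of the setting of \cite{KPS,KRS}. We include the usual arguments (compare \cite[Chapter VI]{Bertoin}) to show that they too need no excursion theory.

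\smallskip

\emph{Regularity of spheres.} Let $W$ be the stable process issued from $0$, and let $\Gamma$ be a non-empty open cone with vertex $0$. The probability that $W_{1/n}\in\Gamma$ is positive and independent of $n$. By Blumenthal's zero--one law, $W$ visits $\Gamma$ at arbitrarily small times. Using a countable family of cones, we see that almost surely this holds for all $\Gamma$ at once. Apply this to the cones $\{w:\pm\,w\cdot z>|w||z|/2\}$. It follows that, almost surely, for every $z\neq0$, the difference $|z+W_s|-|z|$ takes both signs at arbitrarily small times $s$.

\smallskip

\emph{The extrema are attained.} Let $\delta(X_0)>0$, and put $I=[0,\infty)$ in the exterior case and $I=[0,T_0)$ in the interior case. Call $s$ a record if $\delta(X_s)=\inf_{v\leq s}\delta(X_v)$. In \cite{KPS}, $G$ is defined as the supremum of the records in $I$. We check that it is the last time at which $\delta(X)$ attains its infimum over $I$.

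For fixed $s>0$, the process $(X_{(s-v)-}-X_{s-},\,0\leq v<s)$ is a stable process issued from $0$. The previous paragraph, with $z=X_{s-}$, shows that $\delta(X_{s-})>\inf_{v<s}\delta(X_v)$ almost surely. By the compensation formula, almost surely this inequality holds at every jump time. Hence records never accumulate from the left at a jump time.

Now $G\in I$. In the exterior case this follows from transience. In the interior case it holds because $T_0$ is a jump time, by \eqref{Riesz}. Either $G$ is a record, or records accumulate at $G$ from the left, in which case $X$ is continuous at $G$ and $G$ is again a record. If $\delta(X_v)<c<\delta(X_G)$ for some $v\in I$ and some $c$, the first passage time of $\delta(X)$ below $c$ would be a record in $I$ later than $G$. So the infimum over $I$ is attained at $G$. Any time at which it is attained is a record, so $G$ is the last such time.

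\end{document}
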